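\documentclass{amsart}

\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\R}{\mathbb{R}}
\renewcommand{\phi}{\varphi}

\begin{document}
\baselineskip=14pt

\title[Smooth rigidity via temporal coordinates]{Smooth rigidity for contact Anosov flows via temporal coordinates}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the rigidity theorem of Gogolev and Rodriguez Hertz~\cite{GRH} for contact Anosov flows with $C^r$ weak distributions, $r\ge1$. We show that finitely many temporal functions form a chart around any given point of the manifold. In such charts a $C^0$ conjugacy is the identity map, so it is a $C^r$ diffeomorphism. The argument needs neither the Subbundle Theorem nor Journ\'e's lemma, and it loses no regularity when $r$ is an integer.
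\end{abstract}
\maketitle

\section{Introduction}

Let $\phi^t$ be a smooth flow on a closed manifold $M$, generated by a non-vanishing vector field $X$. The flow is {\it Anosov} if there is an invariant splitting $TM=E^s\oplus\R X\oplus E^u$ such that $D\phi^t$ contracts $E^s$, and $D\phi^{-t}$ contracts $E^u$, at a uniform exponential rate as $t\to+\infty$. The sums $E^s\oplus\R X$ and $E^u\oplus\R X$ are its {\it weak stable} and {\it weak unstable} distributions.

The flow is {\it contact} if it preserves a contact form, that is, a smooth non-vanishing 1-form $\alpha$ such that $d\alpha$ is non-degenerate on $\ker\alpha$. Geodesic flows of closed negatively curved manifolds are both Anosov and contact.

A {\it conjugacy} between two flows is a homeomorphism $h$ with $h\circ\phi_1^t=\phi_2^t\circ h$, $t\in\R$. Feldman and Ornstein~\cite{FO} discovered that, for contact Anosov flows in dimension three, a conjugacy is automatically differentiable. The purpose of this note is to give a direct proof of the following higher dimensional version.

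\begin{theorem}
\label{thm_main}
Let $h\colon M_1\to M_2$ be a conjugacy between contact Anosov flows $\phi_1^t$ and $\phi_2^t$, and let $r\in[1,\infty]$. If both flows have $C^r$ weak stable and weak unstable distributions, then $h$ is a $C^r$ diffeomorphism.
\end{theorem}

For non-integer $r$, class $C^r$ means that the derivatives of order $\lfloor r\rfloor$ are locally H\"older with exponent $r-\lfloor r\rfloor$. The hypothesis is guaranteed by bunching conditions~\cite{Hass}. For instance, it holds with $r=1$ for geodesic flows in strictly $1/4$-pinched negative curvature.

Theorem~\ref{thm_main} is the main result of Gogolev and Rodriguez Hertz~\cite[Theorem~1.1]{GRH}, except that for integer $r\ge2$ their conclusion is $C^{r-1+\mathrm{Lip}}$ rather than $C^r$. Their proof rests on the Subbundle Theorem of~\cite{GRH2}. There, the common kernel of all leafwise functions matched by $h$ is shown to have constant rank, using minimality of the weak stable foliation, and is integrated to a foliation transversely to which $h$ is regular. The contact condition forces this foliation to be trivial. This gives uniform regularity along stable and unstable leaves, and two applications of Journ\'e's lemma~\cite{J} finish the proof.

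Flows with $C^1$ distributions had been treated much earlier by Hamenst\"adt~\cite{Ham}. According to the account in~\cite{GRH3}, on which we rely, she proves that $h$ is Lipschitz, then that it is $C^1$, and then, using the Kanai connection, that it is $C^2$. Her bootstrap also gives $C^{r+1}$ regularity when $1<r<2$~\cite[Section~3]{GRH3}. It takes the conclusion of Theorem~\ref{thm_main} as its starting point, and we do not revisit it here.

Our proof uses the same invariant as the earlier ones: the {\it temporal function} $\tau(x,y)$, which is the flow time from the local stable leaf of $x$ to the local unstable leaf of $y$. It is the time component of Bowen's canonical coordinates~\cite{B}. The idea of combining such invariants with the inverse function theorem is also known. Temporal distances serve as coordinates on unstable leaves in~\cite[Section~3]{GRH2}; see also the outline in~\cite[Section~3.1]{GRH3}. For geodesic flows, cross ratios serve as coordinates on the ideal boundary in~\cite[Proposition~4.2 and Corollary~4.3]{Ham2}.

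The simplification comes from two observations. First, the functions $\tau(\cdot,p)$ and $\tau(p,\cdot)$ are defined on open subsets of $M$, and the two families together supply a chart of $M$ itself. Thus there is no leafwise regularity to prove and nothing to assemble afterwards. Second, the required rank can be checked at each point directly. By the chain rule, suitable differentials of these functions are pull-backs of $\alpha$; see~\eqref{eq_pullback}. This is an infinitesimal form of the familiar relation between temporal distance and $d\alpha$ (compare~\cite[Appendix~B]{L}), and it needs only one derivative of $\tau$.

\subsection{Organization}
In Section~2 we construct the temporal functions of a single flow and prove that their differentials span the cotangent space. Section~3 deduces Theorem~\ref{thm_main}.

\section{Preliminaries}

Throughout this section $\phi^t\colon M\to M$ is a contact Anosov flow with $C^r$ weak distributions, $r\ge1$, and $n=\dim M$. The letter $\sigma$ stands for either $s$ or $u$.

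\subsection{Standard facts}
\label{sec_facts}

The form $\alpha$ is bounded and invariant, so it vanishes on vectors which are contracted in the future or in the past. Thus $\ker\alpha=E^s\oplus E^u$, and after dividing $\alpha$ by $\alpha(X)$ we may assume that $\alpha(X)=1$. The distribution $E^\sigma$ is the transverse intersection of $E^\sigma\oplus\R X$ with the smooth distribution $\ker\alpha$, so it is $C^r$.

We use the following textbook results and no others.

\begin{itemize}
\item {\it The stable manifold theorem}~\cite[Section~17.4]{KH}. The distribution $E^\sigma$ is tangent to a foliation $W^\sigma$. Points $x$ and $y$ lie on the same leaf of $W^s$ (of $W^u$) if and only if $\operatorname{dist}(\phi^tx,\phi^ty)\to0$ as $t\to+\infty$ (as $t\to-\infty$).
\item {\it Calculus in class $C^r$, $r\ge1$.} This class is closed under composition, the inverse and implicit function theorems hold in it, and a $C^r$ vector field has a $C^r$ local flow, whose differential solves the variational equation.
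\item {\it The Frobenius theorem.} A foliation tangent to a $C^r$ distribution has $C^r$ foliation charts. (They are obtained by composing the flows of a local $C^r$ frame, starting from a smooth transversal.)
\end{itemize}

Hence every point has arbitrarily small open neighborhoods $B^\sigma$, called {\it boxes}, with $C^r$ submersions $\pi^\sigma\colon B^\sigma\to\R^{n-\dim E^\sigma}$ which have connected fibers and satisfy $\ker D\pi^\sigma=E^\sigma$. The fibers are called {\it plaques}. As for any foliation, a leaf meets a box in at most countably many plaques.

\subsection{Temporal functions}
\label{sec_temporal}

Fix a point $o\in M$ and boxes $B^s$, $B^u$ around it. Given $x$ and $y$ near $o$, we look for $(z,t)\in M\times\R$ near $(o,0)$ such that
\begin{equation}
\label{eq_system}
\pi^s(z)=\pi^s(x),\qquad \pi^u(\phi^tz)=\pi^u(y).
\end{equation}
These are $n+1$ equations in $n+1$ unknowns, and $(o,0)$ solves them when $x=y=o$. The differential of the left-hand sides at $(o,0)$ is
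$$
(v,a)\mapsto\big(D_o\pi^s(v),\,D_o\pi^u(v+aX)\big).
$$
It is invertible, because $v\in E^s$ and $v+aX\in E^u$ force $v=0$ and $a=0$. By the implicit function theorem there are open sets $U\ni o$ and $N\ni(o,0)$ such that for all $x,y\in U$ the system~\eqref{eq_system} has exactly one solution $(z,t)\in N$, and this solution is a $C^r$ function of $(x,y)$. Shrink $U$ so that $U\times\{0\}\subset N$.

Set $\tau(x,y)=t$. For each $p\in U$ we obtain two $C^r$ functions on $U$,
$$
\rho^s_p=-\tau(\cdot,p),\qquad \rho^u_p=\tau(p,\cdot).
$$

\begin{lemma}
\label{lemma_temporal}
The value $\rho^\sigma_p(x)$ depends on $x\in U$ only through $\pi^\sigma(x)$, and $D_p\rho^\sigma_p=\alpha_p$.
\end{lemma}

\begin{proof}
The first claim holds because $x$ and $y$ enter~\eqref{eq_system} only through $\pi^s(x)$ and $\pi^u(y)$. Next, taking $z=p$ in~\eqref{eq_system} shows that $\tau(p,\phi^tp)=t$ for small $t$. In particular, $\tau$ vanishes on the diagonal, and differentiating along the diagonal gives $D_p\rho_p^s=D_p\rho_p^u$. This covector takes the value $1$ on $X$, and by the first claim it vanishes on both $E^s$ and $E^u$. So it is $\alpha_p$.
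\end{proof}

The next lemma is the only place where non-degeneracy of $d\alpha$ is used.

\begin{lemma}
\label{lemma_span}
For every neighborhood $V\subset U$ of $o$, the covectors $D_o\rho^\sigma_p$, where $p\in V$ and $\sigma\in\{s,u\}$, span $T_o^*M$.
\end{lemma}

\begin{proof}
Suppose that all these covectors vanish on $v\in T_oM$. We have to show that $v=0$. Taking $p=o$ gives $v\in\ker\alpha_o$.

Let $w\in E^\sigma(o)$. Extend $w$ to a local $C^1$ vector field $Y$ tangent to $E^\sigma$, and let $\psi^t$ be the local flow of $Y$. Fix a small $t$ and put $p=\psi^t(o)\in V$. Since $\pi^\sigma\circ\psi^t=\pi^\sigma$, Lemma~\ref{lemma_temporal} gives $\rho_p^\sigma=\rho_p^\sigma\circ\psi^t$ near $o$. By the chain rule and the same lemma,
\begin{equation}
\label{eq_pullback}
D_o\rho^\sigma_p=D_p\rho^\sigma_p\circ D_o\psi^t=\alpha_{\psi^t(o)}\circ D_o\psi^t.
\end{equation}
Therefore $\alpha_{\psi^t(o)}(D_o\psi^tv)=0$ for all small $t$. We differentiate this at $t=0$ in smooth local coordinates, writing $\partial$ for directional derivatives at $o$:
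$$
0=(\partial_w\alpha)(v)+\alpha_o(\partial_vY)=(\partial_w\alpha)(v)-(\partial_v\alpha)(w)=d\alpha(w,v).
$$
The first equality uses the variational equation $\frac{d}{dt}\big|_{t=0}D_o\psi^tv=\partial_vY$, and the second uses $\alpha(Y)\equiv0$. (This is Cartan's formula for a $C^1$ vector field.)

We have shown that $d\alpha(\cdot,v)$ vanishes on $E^s(o)$ and on $E^u(o)$, hence on $\ker\alpha_o$. As $v\in\ker\alpha_o$ and $\alpha$ is contact, $v=0$.
\end{proof}

\section{Proof of Theorem~\ref{thm_main}}

Let $o_1\in M_1$ and $o_2=h(o_1)$. Carry out the construction of Section~\ref{sec_temporal} for $\phi_i^t$ at $o_i$, $i=1,2$, choosing the boxes so that $h(B_1^\sigma)\subset B_2^\sigma$. The resulting objects carry a subscript $i$.

The conjugacy is uniformly continuous, so it takes asymptotic pairs of points to asymptotic pairs, and hence leaves of $W_1^\sigma$ into leaves of $W_2^\sigma$. It also takes plaques into plaques: if $P$ is a plaque of $B_1^\sigma$, then $\pi_2^\sigma(h(P))$ is a connected and at most countable subset of Euclidean space, that is, a point. Since $h\circ\phi_1^t=\phi_2^t\circ h$, it follows that if $(z,t)$ solves~\eqref{eq_system} for $(x,y)$, then $(h(z),t)$ solves the corresponding system for $(h(x),h(y))$. By continuity, $o_1$ has an open neighborhood $V\subset U_1\cap h^{-1}(U_2)$ such that $(h(z),t)\in N_2$ whenever $x,y\in V$. Uniqueness of the solution in $N_2$ now gives
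\begin{equation}
\label{eq_match}
\tau_2(h(x),h(y))=\tau_1(x,y),\qquad x,y\in V.
\end{equation}

Apply Lemma~\ref{lemma_span} to $\phi_2^t$ and the neighborhood $h(V)$ of $o_2$. It provides $p_1,\dots,p_n\in V$ and $\sigma_1,\dots,\sigma_n\in\{s,u\}$ such that the second of the two $C^r$ maps
$$
F_1=\big(\rho^{\sigma_j}_{1,p_j}\big)_{j=1}^n\colon V\to\R^n,\qquad
F_2=\big(\rho^{\sigma_j}_{2,h(p_j)}\big)_{j=1}^n\colon h(V)\to\R^n
$$
has invertible differential at $o_2$. Thus $F_2$ is a $C^r$ chart near $o_2$. By~\eqref{eq_match} we have $F_2\circ h=F_1$, and so
$$
h=F_2^{-1}\circ F_1
$$
is $C^r$ near $o_1$. The point $o_1$ was arbitrary, and the same argument applies to $h^{-1}$. Therefore $h$ is a $C^r$ diffeomorphism. \qed

\begin{thebibliography}{GRH26}

\bibitem[B72]{B} R.~Bowen, {\it Periodic orbits for hyperbolic flows.} Amer. J. Math. 94 (1972), 1--30.

\bibitem[FO87]{FO} J.~Feldman, D.~Ornstein, {\it Semirigidity of horocycle flows over compact surfaces of variable negative curvature.} Ergodic Theory Dynam. Systems 7 (1987), no.~1, 49--72.

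\bibitem[GRH23]{GRH2} A.~Gogolev, F.~Rodriguez Hertz, {\it Smooth rigidity for codimension one Anosov flows.} Proc. Amer. Math. Soc. 151 (2023), no.~7, 2975--2988. arXiv:2112.01595.

\bibitem[GRH24]{GRH} A.~Gogolev, F.~Rodriguez Hertz, {\it Smooth rigidity for higher-dimensional contact Anosov flows.} Ukrainian Math. J. 75 (2024), no.~9, 1361--1370. arXiv:2206.06449.

\bibitem[GRH26]{GRH3} A.~Gogolev, F.~Rodriguez Hertz, {\it Symplecto-rigidity and bootstrap for Anosov symplectomorphisms and contact Anosov flows.} Preprint (2026), arXiv:2609.10769.

\bibitem[Ham93]{Ham} U.~Hamenst\"adt, {\it Regularity of time-preserving conjugacies for contact Anosov flows with $C^1$-Anosov splitting.} Ergodic Theory Dynam. Systems 13 (1993), 65--72.

\bibitem[Ham99]{Ham2} U.~Hamenst\"adt, {\it Cocycles, symplectic structures and intersection.} Geom. Funct. Anal. 9 (1999), 90--140. Numbering as in arXiv:dg-ga/9710009.

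\bibitem[Has94]{Hass} B.~Hasselblatt, {\it Regularity of the Anosov splitting and of horospheric foliations.} Ergodic Theory Dynam. Systems 14 (1994), 645--666.

\bibitem[J88]{J} J.-L.~Journ\'e, {\it A regularity lemma for functions of several variables.} Rev. Mat. Iberoamericana 4 (1988), 187--193.

\bibitem[KH95]{KH} A.~Katok, B.~Hasselblatt, {\it Introduction to the modern theory of dynamical systems.} Cambridge University Press, 1995.

\bibitem[L04]{L} C.~Liverani, {\it On contact Anosov flows.} Ann. of Math. (2) 159 (2004), 1275--1312.

\end{thebibliography}

\end{document}
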